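\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{res}{Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Alg}{\mathscr A}
\newcommand{\Slg}{\mathscr S}
\newcommand{\Olg}{\mathscr O}
\newcommand{\T}{{\mathrm T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Quantum isomorphisms of Hadamard matrices by recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Gromada's theorem that any two Hadamard
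matrices of the same size are quantum isomorphic, and of its version for
Hadamard graphs, due also to Chan and Martin. The quantum isomorphism is
defined by a recursion on words and verified by one induction. The same
operators exhibit quantum symmetries whenever the size is at least four.
\end{abstract}

\maketitle

\section*{Introduction}

Two Hadamard matrices $H$ and $H'$ are equivalent if $H'q=pH$ for some signed
permutation matrices $p$ and $q$. Gromada \cite{Gro22} calls them
\emph{quantum isomorphic} if this equation can be solved with the entries of
$p$ and $q$ taken from a possibly non-commutative $*$-algebra. The purpose of
this article is to prove his main theorem using only linear algebra.

\begin{res}[Theorems~\ref{T.matrices}, \ref{T.graphs}]\label{res.iso}
The size is a complete invariant of Hadamard matrices under quantum
isomorphism. The same is true for Hadamard graphs and for looped Hadamard
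graphs.
\end{res}

The earlier proofs known to us evaluate all closed planar diagrams of some
kind and then appeal to a general existence theorem. Gromada sets up a
category of complementary spiders and shows by Euler's formula that its closed
diagrams reduce to scalars. He deduces that all its fibre functors have the
same kernel, and obtains the algebra from the theorem that a monoidal
equivalence is implemented by a bi-Galois object \cite{Sch96,NT13}. Chan and
Martin \cite{CM22} found the statement for graphs independently. They combine
the exact triple regularity of Hadamard graphs with Epifanov's Delta-Wye
theorem and with the Man\v{c}inska--Roberson theorem on planar homomorphism
counts \cite{MR20}. The recent extension to complex Hadamard matrices
\cite{BGHP26} follows the categorical route.

Our proof has neither of these two steps and relies on no outside theorem. It
comes from the following observation. Suppose that $p$ and $q$ exist.
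Multiplying the $(a,j)$ entry of $H'q=pH$ by $p_{ab}$ on the left and by
$q_{ij}$ on the right gives
\[
p_{ab}\,q_{ij}^2=H'_{ai}H_{bj}\,p_{ab}^2\,q_{ij},
\]
and both $(q_{ij}^2)$ and $(p_{ab}^2)$ are magic matrices. We read this
identity as a rule for moving an operator past one letter of a word in the
entries of a magic matrix, and use the rule to \emph{define} $p$ and $q$. In
the resulting representation the squares $q_{ij}^2$ are known explicitly. This
gives a second theorem of \cite{Gro22} almost for free.

\begin{res}[Proposition~\ref{P.symmetry}, Corollary~\ref{C.symmetry}]
If $H$ is a Hadamard matrix of size $N\ge4$, then $H$ and both of its Hadamard
graphs have quantum symmetries.
\end{res}

Some ingredients are borrowed. Showing that a presentation does not collapse
by letting the generators act on words is van der Waerden's trick
\cite{vdW48}. Lemma~\ref{L.magic} extends the well-known construction of a
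magic matrix from a Hadamard matrix \cite{BN07}; see \cite{Ban18} for another
extension. The passage from matrices to graphs is that of \cite{Gro22}, based
on \cite{BBC07}, and we include its short proof.

Section~\ref{sec.prelim} fixes the definitions. The construction, which is the
only new part, occupies Section~\ref{sec.construction}. The results are read
off in Section~\ref{sec.main}, and Section~\ref{sec.conclusion} comments on
their scope.

\section{Magic and cubic matrices}
\label{sec.prelim}

All algebras are unital and over $\C$. A \emph{line} of a matrix is a row or a
column, and $(x^\T)_{ij}=x_{ji}$ also when the entries of $x$ do not commute.

\begin{defn}
Let $x$ be a matrix over an algebra such that any two entries in different
positions of a line have product zero. We call $x$ \emph{magic} if the entries
of each line sum to $1$. We call $x$ \emph{cubic} if their squares sum to $1$
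or, equivalently, if $x^\T x=1$ and $xx^\T=1$. A magic or cubic matrix with
self-adjoint entries in a $*$-algebra is a \emph{magic} or \emph{cubic
unitary}.
\end{defn}

The entries of a magic matrix are idempotents. Over a non-zero algebra, magic
and cubic matrices are square, as one sees by adding up all the entries, or all
their squares, first by rows and then by columns.

A \emph{Hadamard matrix} of size $N$ is a matrix $H\in M_N(\{\pm1\})$ with
$H^{-1}=\frac1NH^\T$.

\begin{defn}[{\cite[Section~6.2]{Gro22}}]\label{D.iso}
Hadamard matrices $H$ and $H'$ of sizes $N$ and $N'$ are \emph{quantum
isomorphic} if some non-zero $*$-algebra is generated by the entries of an
$N'\times N$ matrix $q$ such that $q$ and $p=H'qH^{-1}$ are cubic unitaries.
\end{defn}

Let $\Alg(H,H')$ be the algebra presented by generators $q_{ij}$ and the
relations saying that $q$ and $H'qH^{-1}$ are cubic. These relations have real
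coefficients and are permuted when all products are reversed. Hence
$q_{ij}^*=q_{ij}$ defines an involution on $\Alg(H,H')$, for which both
matrices are cubic unitaries. So \emph{$H$ and $H'$ are quantum isomorphic if
and only if $\Alg(H,H')\ne0$}, and it is enough to represent this algebra on a
non-zero vector space.

The algebra $\Alg(H,H)$ is by definition the coordinate algebra
$\Olg(\Aut^+H)$ of the quantum automorphism group. One says that $H$ \emph{has
quantum symmetries} if it is not commutative.

\section{A representation on words}
\label{sec.construction}

In this section, $H$ and $H'$ are Hadamard matrices of the same size $N$.
Replacing $H$ by $-H$ does not change $\Alg(H,H')$, so we assume that
$H_{11}=H'_{11}$.

\subsection{Two modules}

Let $\Slg$ be the universal algebra generated by the entries of an $N\times N$
magic matrix $u$. An $\Slg$-module is thus a vector space with a magic matrix
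of operators. Our first module is the left ideal
\[
V=\Slg u_{11},\qquad\text{with generator }\omega=u_{11}.
\]
It is non-zero, since sending $u$ to the identity matrix sends $\omega$ to
$1$. If a vector $m$ of any $\Slg$-module is fixed by $u_{11}$, then
$x\mapsto xm$ is a module map from $V$ taking $\omega$ to $m$.

The second module is the space $M$ of all $N\times N$ matrices $\xi$ with
$\xi_{ab}\in u_{ab}V$ for all $a,b$. To describe the action, define
$\iota_{ij}\colon V\to M$ and $\pi_{ij}\colon M\to V$ by
\[
(\iota_{ij}x)_{ab}=H'_{ai}H_{bj}\,u_{ab}x,\qquad
\pi_{ij}\xi=(H'^{-1}\xi H)_{ij}=\frac1N\sum_{a,b}H'_{ai}H_{bj}\,\xi_{ab}.
\]

\begin{lem}\label{L.magic}
We have $\pi_{ij}\iota_{ij}=1$, and the operators $U_{ij}=\iota_{ij}\pi_{ij}$
on $M$ form a magic matrix.
\end{lem}
\begin{proof}
Fix $i$. Since the columns of $u$ sum to $1$,
\[
\pi_{il}\iota_{ij}=\frac1N\sum_bH_{bl}H_{bj}\sum_au_{ab}=\delta_{jl}.
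\]
In particular $U_{il}U_{ij}=0$ for $j\ne l$. For $\xi\in M$ we have
$u_{ab}\xi_{cb}=\delta_{ac}\xi_{ab}$, so
\[
\Big(\sum_jU_{ij}\xi\Big)_{ab}
=\frac1N\sum_{j,c,d}H'_{ai}H'_{ci}H_{bj}H_{dj}\,u_{ab}\xi_{cd}
=\sum_cH'_{ai}H'_{ci}\,u_{ab}\xi_{cb}=\xi_{ab}.
\]
This settles the rows of $U$. For the columns, exchange the two indices and
the roles of $H$ and $H'$.
\end{proof}

\subsection{The operators}

\begin{lem}\label{L.operators}
There are $N\times N$ matrices $Q$ and $P=H'QH^{-1}$ of operators on $V$ such
that, for all $i,j$,
\[
Q_{ij}u_{ij}=Q_{ij},\quad u_{ij}P_{ij}=P_{ij},\quad
Q_{11}\omega=\omega,\quad P_{1j}\omega=P_{j1}\omega=\delta_{1j}\omega.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{L.magic}, $U$ makes $M$ an $\Slg$-module and $U_{11}$ fixes
$\iota_{11}\omega$. So there is a linear map $F\colon V\to M$ with
$Fu_{ij}=U_{ij}F$ and $F\omega=\iota_{11}\omega$. Put
\[
P_{ab}x=(Fx)_{ab},\qquad Q_{ij}=\pi_{ij}F.
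\]
Then $Q=H'^{-1}PH$ and $u_{ab}P_{ab}=P_{ab}$ by the definitions of $\pi_{ij}$
and $M$. From $\pi_{ij}\iota_{ij}=1$ we get
$Q_{ij}u_{ij}=\pi_{ij}U_{ij}F=Q_{ij}$ and $Q_{11}\omega=\omega$. Finally,
$P_{ab}\omega=H'_{a1}H_{b1}u_{ab}u_{11}$, which gives the last equalities
because $H'_{11}H_{11}=1$.
\end{proof}

\begin{rem}
Written out, the definition is the recursion from the introduction:
\[
P_{ab}\omega=H'_{a1}H_{b1}u_{ab}\omega,\qquad
P_{ab}(u_{ij}x)=H'_{ai}H_{bj}\,u_{ab}Q_{ij}x,\qquad Q=H'^{-1}PH.
\]
\end{rem}

Now apply Lemma~\ref{L.operators} also to the pair $H^\T,H'^\T$. Write
$\tilde P$ for the resulting matrix in the role of $Q$, and $\tilde Q$ for the
one in the role of $P$. Altogether we have
\begin{gather}
P=H'QH^{-1},\qquad \tilde P=H'\tilde QH^{-1},\label{eq.conj}\\
Q_{ij}u_{ij}=Q_{ij},\quad \tilde P_{ij}u_{ij}=\tilde P_{ij},\quad
u_{ij}P_{ij}=P_{ij},\quad u_{ij}\tilde Q_{ij}=\tilde Q_{ij},\label{eq.supp}\\
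Q_{11}\omega=\tilde P_{11}\omega=\omega,\qquad
P_{1j}\omega=P_{j1}\omega=\tilde Q_{1j}\omega=\tilde Q_{j1}\omega
=\delta_{1j}\omega.\label{eq.start}
\end{gather}
In the rest of this section we use only these equations and the facts that $u$
is magic and that $\omega=u_{11}\omega$ generates $V$. These hypotheses have
two symmetries: the tuple $(H,H',u,Q,P,\tilde Q,\tilde P)$ may be replaced by
\begin{equation}\label{eq.sym}
(H',H,u^\T,Q^\T,P^\T,\tilde Q^\T,\tilde P^\T)\quad\text{or}\quad
(H^\T,H'^\T,u,\tilde P,\tilde Q,P,Q).
\end{equation}

\subsection{The relations}

\begin{lem}\label{L.inverse}
We have $\tilde Q^\T Q=1$, and $\tilde Q_{ij}Q_{il}=\delta_{jl}u_{ij}$ for all
$i,j,l$.
\end{lem}
\begin{proof}
Put $X=\tilde Q^\T Q$, so $X_{jl}=\sum_k\tilde Q_{kj}Q_{kl}$. By
\eqref{eq.supp}, multiplying this sum by $u_{il}$ on the right, or by $u_{ij}$
on the left, leaves only the term $k=i$:
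\begin{equation}\label{eq.push}
X_{jl}u_{il}=\tilde Q_{ij}Q_{il}=u_{ij}X_{jl}.
\end{equation}
So it suffices to prove $X=1$. Call $x\in V$ \emph{good} if
$X_{jl}x=\delta_{jl}x$ for all $j,l$.

We claim that it is enough to check this for a single $l$ and all $j$. By
\eqref{eq.conj}, the matrix $Y=\tilde P^\T P$ equals $HXH^{-1}$. By
\eqref{eq.supp} it is diagonal, since
$Y_{bd}=\sum_a\tilde P_{ab}u_{ab}u_{ad}P_{ad}$. Thus $HX=YH$ reads
\[
\sum_jH_{bj}X_{jl}=H_{bl}Y_{bb}.
\]
If $X_{jl}x=\delta_{jl}x$ for one $l$ and all $j$, this gives $Y_{bb}x=x$ for
all $b$. As $X=H^{-1}YH$, the vector $x$ is then good, as claimed.

By \eqref{eq.push} and \eqref{eq.start},
\[
X_{j1}\omega=X_{j1}u_{11}\omega=\tilde Q_{1j}Q_{11}\omega=\delta_{j1}\omega
\qquad\text{for all }j,
\]
so $\omega$ is good. If $x$ is good, then by \eqref{eq.push}
\[
X_{jl}\,u_{il}x=u_{ij}X_{jl}x=\delta_{jl}\,u_{il}x\qquad\text{for all }j,
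\]
so every $u_{il}x$ is good. The good vectors therefore form a submodule
containing $\omega$, which must be all of $V$.
\end{proof}

\begin{prop}\label{P.rep}
The operators
\[
q_{ij}=\begin{pmatrix}0&\tilde Q_{ij}\\Q_{ij}&0\end{pmatrix}
\]
define a representation of $\Alg(H,H')$ on $V\oplus V$. On the first summand,
$q_{ij}^2$ acts as $u_{ij}$.
\end{prop}
\begin{proof}
By Lemma~\ref{L.inverse} and \eqref{eq.supp},
\[
q_{ij}q_{il}
=\begin{pmatrix}\tilde Q_{ij}Q_{il}&0\\0&Q_{ij}\tilde Q_{il}\end{pmatrix}
=\begin{pmatrix}\delta_{jl}u_{ij}&0\\0&Q_{ij}u_{ij}u_{il}\tilde Q_{il}\end{pmatrix}.
\]
This proves the last assertion and shows that $q_{ij}q_{il}=0$ for $j\ne l$.
The second symmetry in \eqref{eq.sym} turns $\tilde Q^\T Q=1$ into
$P^\T\tilde P=1$, so $Q^\T\tilde Q=H^{-1}P^\T\tilde PH=1$ as well. Hence
$q^\T q=1$.

The first symmetry replaces $q$ by $q^\T$. So we also have $q_{ij}q_{kj}=0$
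for $i\ne k$ and $qq^\T=1$, and $q$ is cubic. The second symmetry replaces $q$
by $p=H'qH^{-1}$, up to exchanging the two copies of $V$. So $p$ is cubic too.
\end{proof}

\section{Quantum isomorphisms and quantum symmetries}
\label{sec.main}

\subsection{Hadamard matrices}

\begin{thm}\label{T.matrices}
Hadamard matrices $H$ and $H'$ of sizes $N$ and $N'$ are quantum isomorphic if
and only if $N=N'$.
\end{thm}
\begin{proof}
If $N=N'$, then $\Alg(H,H')$ acts on the non-zero space $V\oplus V$ by
Proposition~\ref{P.rep}, so it is non-zero. Conversely, a cubic matrix over a
non-zero algebra is square.
\end{proof}

\begin{prop}\label{P.symmetry}
If $H$ has size $N\ge4$, then $\Alg(H,H)$ is not commutative.
\end{prop}
\begin{proof}
We use Wang's example \cite{Wan98}. Take the projections
$e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and
$f=\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, and make
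$\C^2$ an $\Slg$-module by the block diagonal magic matrix
\[
\begin{pmatrix}e&1-e\\1-e&e\end{pmatrix}\oplus
\begin{pmatrix}f&1-f\\1-f&f\end{pmatrix}\oplus 1_{N-4}.
\]
The module map $V\to\C^2$ taking $\omega$ to $m=(1,0)^\T$ takes
$[u_{11},u_{33}]\omega$ to $[e,f]m\ne0$. So $u_{11}$ and $u_{33}$ do not
commute on $V$. By Proposition~\ref{P.rep}, $q_{11}^2$ and $q_{33}^2$ do not
commute.
\end{proof}

\subsection{Hadamard graphs}

The \emph{Hadamard graph} of $H$ has $4N$ vertices $r_a^\eps$, $c_i^\eps$,
where $1\le a,i\le N$ and $\eps=\pm1$. Its edges join $r_a^\eps$ to $c_i^\eta$
whenever $H_{ai}=\eps\eta$. The \emph{looped Hadamard graph} has in addition a
loop at each $r_a^\eps$.

Graphs with adjacency matrices $A$ and $A'$ are \emph{quantum isomorphic} if
$A'w=wA$ for a magic unitary $w$ over a non-zero $*$-algebra. A graph
\emph{has quantum symmetries} if $Aw=wA$ for a magic unitary $w$ whose entries
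do not all commute.

\begin{thm}\label{T.graphs}
The Hadamard graphs of $H$ and $H'$ are quantum isomorphic if and only if
$N=N'$. The same holds for the looped Hadamard graphs.
\end{thm}
\begin{proof}
The condition is necessary because $w$ must be square. Let $N=N'$, and let $q$
and $p$ be the cubic unitaries over $\Alg(H,H')\ne0$. Put
\[
w(r_a^\eps,r_b^\eta)=\tfrac12(p_{ab}^2+\eps\eta\,p_{ab}),\qquad
w(c_i^\eps,c_j^\eta)=\tfrac12(q_{ij}^2+\eps\eta\,q_{ij}),
\]
and let the other entries of $w$ be zero. We have
$q_{ij}=q_{ij}\sum_lq_{il}^2=q_{ij}^3$, so the two elements
$\frac12(q_{ij}^2\pm q_{ij})$ have product zero and sum $q_{ij}^2$. The same
holds for $p$. As $q$ and $p$ are cubic unitaries, $w$ is a magic unitary.

For the graphs without loops, summing over the neighbours of a vertex gives
\begin{align*}
2(A'w)(r_a^\eps,c_j^\eta)&=1+\eps\eta\,(H'q)_{aj},&
2(wA)(r_a^\eps,c_j^\eta)&=1+\eps\eta\,(pH)_{aj},\\
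2(A'w)(c_i^\eps,r_b^\eta)&=1+\eps\eta\,(H'^\T p)_{ib},&
2(wA)(c_i^\eps,r_b^\eta)&=1+\eps\eta\,(qH^\T)_{ib},
\end{align*}
and all other entries vanish. Since $H'q=pH$ and $H'^\T p=qH^\T$, we get
$A'w=wA$. The loops add to $A$ and $A'$ the coordinate projection onto the
vertices $r_a^\eps$, and this projection commutes with $w$.
\end{proof}

\begin{cor}\label{C.symmetry}
If $H$ has size $N\ge4$, then its Hadamard graph has quantum symmetries, with
or without the loops.
\end{cor}
\begin{proof}
For $H'=H$, the entries of the matrix $w$ above generate $\Alg(H,H)$, which is
not commutative by Proposition~\ref{P.symmetry}.
\end{proof}

\section{Concluding remarks and an open problem}
\label{sec.conclusion}

We have worked with the $*$-algebraic definitions in which the theorems of
\cite{Gro22} are stated, and no inner product on $V$ was needed. Chan and
Martin ask for a magic unitary over a C*-algebra instead. For simple graphs the
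two definitions are known to agree: by \cite{BCE+20}, the universal $*$-algebra
of a magic unitary $w$ with $A'w=wA$ has a faithful tracial state as soon as it
is non-zero. This fact was not used above.

The article \cite{Gro22} also describes the representation category of
$\Aut^+H$ and introduces Hadamard matrices over finite quantum spaces. We have
not revisited these two topics.

Gromada asks in \cite[Section~7]{Gro22} whether a quantum isomorphism can be
realized on a finite-dimensional Hilbert space. Our construction does not
decide this, but it suggests a concrete related problem.

\begin{quest}
For which pairs $H,H'$ does the $\Alg(H,H')$-module $V\oplus V$ have a
non-zero finite-dimensional quotient?
\end{quest}

\end{document}
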